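\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{A short proof of SYZ mirror symmetry for hypertoric varieties}
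\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lau and Zheng computed the SYZ mirror of a smooth hypertoric variety and resolved it using the walls and chambers of the SYZ base. We give a simpler proof. The Lagrangian fibration comes from a single Moser flow to a cusp metric. The discs are counted in the reduced space, where there are no walls. The charts of the resolution are read off from one blow-up.
\end{abstract}

\maketitle

\section{Introduction}

The conjecture of Strominger, Yau and Zaslow \cite{SYZ} explains mirror symmetry as a duality between Lagrangian torus fibrations. When there are singular fibers, the dual fibration must be corrected by counts of holomorphic discs. Auroux \cite{Au07} described the corrections through wall-crossing. Chan--Lau--Leung \cite{CLL} and Abouzaid--Auroux--Katzarkov \cite{AAK} computed them for toric Calabi--Yau manifolds and for conic bundles.

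Lau and Zheng \cite{LZ} carried out this program for hypertoric varieties. They build a fibration from two Moser isotopies, which are then modified by a lemma of \cite{AAK} so as to preserve an anticanonical divisor. They classify the discs in each chamber, repeat the construction on a partial compactification with a second K\"ahler form, and assemble a resolution from charts and transition maps. We know of no other proof, and the purpose of this paper is to give a simpler one.

Section \ref{sec:review} fixes notation. In Section \ref{sec:fib} we obtain the fibration from one Moser flow. Its target is a cusp metric whose potential is $-\infty$ on the divisor. This potential acts as a barrier, so the flow needs no modification. In Section \ref{sec:syz} we count discs in the reduced space, where every count is $1$. Such a disc meets each hyperplane at most once, and each intersection doubles its number of lifts. This gives all the generating functions at once, with no second K\"ahler form. We then write down a blow-up that contains all the charts of the resolution, so there is nothing to glue. The results are as follows.

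\begin{theorem}\label{thm:main}
Let $\M$ be a smooth hypertoric variety whose complex hyperplane arrangement is simple, with the K\"ahler form of the hyper-K\"ahler quotient. Let $D^-$ be the anticanonical divisor \eqref{eq:D}.
\begin{enumerate}
\item The complement $\M\setminus D^-$ has a piecewise smooth Lagrangian torus fibration, and the SYZ mirror of $(\M,D^-)$ is
\[
\M^\vee=\Big\{(\bu,\bv,Z)\in\C^{2d}\times(\C^\times)^d \;\Big|\; \bu_j\bv_j=\prod_{k\in\bj}(1+Z_k),\ j=1,\dots,d\Big\}.
\]
\item The tropical arrangement that records the walls and chambers determines a blow-up of $\M^\vee$, which contains an affine chart for each stratum. The chart of a chamber is the torus of its semi-flat coordinates. If the tropical arrangement is simple, all these charts are smooth, and their union is the resolution of \cite{LZ}.
\item In all cases $\M^\vee$ has a canonical projective resolution that factors through this blow-up and leaves its smooth charts unchanged.
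\end{enumerate}
\end{theorem}

The index sets $\bj$ and the monomials $Z_k$ are defined in Sections \ref{sec:review} and \ref{sec:gen}.

\begin{theorem}\label{thm:mult}
For every character $\chi$ of $K_\C$, the mirror $\M^\vee$ is birational to the multiplicative hypertoric variety $\boldsymbol{\mu}^{-1}(q)/\!/_\chi K_\C$, where $q$ is determined by the K\"ahler parameters of $\M$.
\end{theorem}

Parts (1) and (2) of Theorem \ref{thm:main} are \cite[Theorem 1.1]{LZ}, and Theorem \ref{thm:mult} is \cite[Theorem 1.2]{LZ}. Simplicity of the complex and of the tropical arrangement are standing assumptions there (\S2 and \S4.3), and no condition is placed on the real arrangement. Part (3) is an addition, and it is the only place where we quote resolution of singularities. We include it because the union of the charts need not be proper over $\M^\vee$, and the tropical arrangement cannot always be made simple (Remark \ref{rmk:limits}). Our fibration is defined on $\M\setminus D^-$, where the mirror construction takes place; we do not extend it over $D^-$.

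We now describe the earlier work that we draw on. The setting and the partial compactification are taken from \cite{LZ}. Fibering by symplectic reduction goes back to Gross \cite{Gr} and Goldstein \cite{Go}. Its combination with Moser's trick, and the smoothing of the reduced forms, come from \cite{AAK,LZ}. The coordinate $y$ of Section \ref{sec:fib} appears in the work of Casta\~no-Bernard and Matessi \cite{CBM}, and \eqref{eq:network} is a familiar inequality for electrical networks. Cusp metrics on divisor complements are classical (see \cite{Auv}). Pieloch \cite[Proposition 13.1]{Pi} also deforms a K\"ahler form in order to push a complement away from a normal crossing divisor. Some such argument is needed, since Yuan \cite{Yu} has found an exact K\"ahler form on $(\C^\times)^2$ with no smooth Lagrangian torus fibration. We lift discs and prove regularity in the quotient as in \cite{AAK,Au15,LZ}. Our blow-up is built from the polyhedron used in \cite{AAK} for complete intersections. For homological mirror symmetry of hypertoric varieties, which we do not use, see \cite{MW,GMW}.

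\section{Review of hypertoric varieties}\label{sec:review}

Let $u_1,\dots,u_n$ be primitive vectors spanning $\Z^d$, and let $K$ be the kernel of the homomorphism $T^n\to T^d$ that they define. The torus $T^n$ acts on $T^*\C^n$ by $(z_k,w_k)\mapsto(t_kz_k,t_k^{-1}w_k)$. A hypertoric variety $\M$ is a hyper-K\"ahler quotient of $T^*\C^n$ by $K$.

We assume that $\M$ is smooth. Then any $d$ independent vectors $u_k$ form a basis of $\Z^d$ \cite[Theorem 3.2]{BD}. We take $u_1,\dots,u_d$ to be the standard basis, so that all coordinates $u_{kj}$ lie in $\{0,\pm1\}$, and we put $\bj=\{k\mid u_{kj}\neq0\}$.

The moment map equations say that, for some $(s,x)\in\R^d\times\C^d$ and all $k$,
\begin{equation}\label{eq:moment}
z_kw_k=f_k(x):=\langle u_k,x\rangle+c_k,\qquad |z_k|^2-|w_k|^2=s_k:=\langle u_k,s\rangle+\lambda_k .
\end{equation}
Here $c_k\in\C$ and $\lambda_k\in\R$ are constants, with $\lambda_1=\dots=\lambda_d=0$. Thus $\M$ is the space of solutions modulo $K$, and $(s,x):\M\to\R^d\times\C^d$ is the quotient by $T^d$. The K\"ahler form $\omega$ is induced by $d\Theta$, where
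\[
\Theta=\tfrac12\sum_k\big(|z_k|^2\,d\arg z_k+|w_k|^2\,d\arg w_k\big).
\]
The K\"ahler parameters are $q_k=e^{-\pi\lambda_k}$.

We assume that the hyperplanes $H_k=\{f_k=0\}$ form a \emph{simple} arrangement: hyperplanes with a common point have independent vectors $u_k$. The origin of the coordinates $x$ is any point off the hyperplanes, so all $c_k\ne0$. We set
\begin{equation}\label{eq:D}
D^-=\sum_{i=1}^dD_i^-,\qquad D_i^-=\{x_i=0\}=\{z_iw_i=c_i\}.
\end{equation}

As a complex manifold $\M=N/K_\C$, where $N=\{(z,w,x)\mid z_kw_k=f_k(x)\text{ for all }k\}$ \cite[Theorem 5.1]{BD}. Given $x^0$, choose a basis $\{u_k\}_{k\in E}$ that includes every $k$ with $f_k(x^0)=0$. Near $x^0$ there is a unique way to use $K_\C$ to make $z_k=1$ for $k\notin E$. So over a neighborhood of $x^0$,
\begin{equation}\label{eq:local}
\M=\{z_kw_k=f_k(x),\ k\in E\}.
\end{equation}
In particular the $K_\C$-invariant monomials $\zeta_i=\prod_kz_k^{u_{ki}}$ trivialize $\M$ as a $(\C^\times)^d$-bundle over $\C^d\setminus\bigcup_kH_k$.

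\section{The Lagrangian torus fibration}\label{sec:fib}

\subsection{A Moser flow on the reduced spaces}
For $f\in\C$ and $\sigma\ge0$, define $y\in\C$ and $R$ by
\[
f=y\sqrt{\sigma+|y|^2},\qquad R=\sigma+2|y|^2=\sqrt{\sigma^2+4|f|^2}.
\]
Then
\begin{equation}\label{eq:y}
|y|^2\le|f|,\qquad \partial_\sigma|y|^2=-\frac{|y|^2}{R},\qquad d\big(\tfrac12|y|^2\,d\arg f\big)=\frac{\sqrt{-1}}{2R}\,df\wedge d\bar f .
\end{equation}
If we rotate a pair $(z_k,w_k)$ satisfying \eqref{eq:moment} so that its larger member is real and positive, the other member is the value of $y$ for $(f,\sigma)=(f_k,|s_k|)$. Hence the reduced form on $\C^d$ at level $s$ is the sum over $k$ of the corresponding $2$-forms in \eqref{eq:y}. It is singular along $H_k$ when $s_k=0$.

We deform it to a product of cusps. Put
\[
A(r)=\frac1{\log(1+1/r)},\qquad \rho(r)=\frac{A'(r)}r=\frac{A(r)^2}{r^2(1+r)},\qquad \psi(x)=\sum_i\int_1^{|x_i|}A(r)\,\frac{dr}r .
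\]
The function $A$ is an increasing bijection of $(0,\infty)$. It satisfies $A(r)\ge r$, so $\rho\ge1/(1+r)$, and $A(r)\le 2r$ for $r\ge1$. We have $d^c\psi=\sum_iA(|x_i|)\,d\arg x_i$. The essential point is that \emph{the $i$-th term of $\psi$ tends to $-\infty$ as $x_i\to0$}.

For $0\le t\le1$, let $y_k$ and $R_k$ correspond to $(f,\sigma)=(f_k,|s_k|+t^2)$. On $(\C^\times)^d$ set
\[
\eta_t=(1-t)\sum_k\tfrac12|y_k|^2\,d\arg f_k+t\,d^c\psi,\qquad \omega_t=d\eta_t .
\]
Then $\omega_0$ is the reduced form, $\omega_t$ is a smooth K\"ahler form for $t>0$, and the product tori are Lagrangian for $\omega_1$. The metric of $\omega_t$ is $g_t=\sum_k\kappa_k|df_k|^2$, where
\[
\kappa_i=\frac{1-t}{R_i}+t\rho(|x_i|)\quad(i\le d),\qquad \kappa_k=\frac{1-t}{R_k}\quad(k>d).
\]
Define the Moser vector field $V_t$ by $\iota_{V_t}\omega_t=-\dot\eta_t$.

\begin{prop}\label{prop:flow}
The flow $\phi_s^t$ of $V_t$ exists for $0\le t\le1$. It consists of homeomorphisms of $(\C^\times)^d$, and these and their inverses depend continuously on $s$. Off the hyperplanes $H_k$ with $s_k=0$, it is smooth and $(\phi_s^t)^*\omega_t=\omega_0$. Along a trajectory $x(t)$:
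\begin{enumerate}
\item[(i)] $\log(1+|x_i|)$ changes by a bounded amount;
\item[(ii)] $x_i(0)\to0$ as $x_i(1)\to0$.
\end{enumerate}
For bounded $s$, both statements are uniform in the trajectory and in $c_{d+1},\dots,c_n$.
\end{prop}

\begin{proof}
Constants $C$ depend only on the vectors $u_k$ and on bounds for $s$ and $c_1,\dots,c_d$.

\textbf{Step 1: the speed.} By \eqref{eq:y},
\begin{equation}\label{eq:etadot}
\dot\eta_t=-\sum_k\tfrac12|y_k|^2\,d\arg f_k-\sum_k\frac{t(1-t)|y_k|^2}{R_k}\,d\arg f_k+\sum_iA(|x_i|)\,d\arg x_i .
\end{equation}
Since $|y_k|^2\le|f_k|$, the first sum has Euclidean norm at most $C$. Since also $g_t\ge(1-t)|df_k|^2/R_k$ and $R_k\ge t^2$, each term of the second sum has $g_t$-norm at most $1$. A term of the third sum has Euclidean norm at most $2$ if $|x_i|\ge1$, and $g_t$-norm at most $\sqrt{2/t}$ otherwise.

Let $(G^{ij})$ be the inverse of the matrix $G=\sum_k\kappa_ku_ku_k^{\mathsf T}$ of $g_t$. The Cauchy--Binet formula gives
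\[
\det(G)\,G^{ij}=\sum_{|I|=d-1}\Big(\prod_{k\in I}\kappa_k\Big)\det(u_I,u_i)\det(u_I,u_j),
\]
and the determinants on the right are $0$ or $\pm1$. Also $G\ge\operatorname{diag}(\kappa_1,\dots,\kappa_d)$. Therefore
\begin{equation}\label{eq:network}
|G^{ij}|\le G^{ii}\le\kappa_i^{-1}.
\end{equation}
It follows that $|\dot x_i|\le C\kappa_i^{-1/2}\big(\kappa_i^{-1/2}+t^{-1/2}\big)$. Now $\kappa_i^{-1}$ is at most $C(1+|x_i|)$ and at most $1/(t\rho(|x_i|))$. Using the first bound twice, and then each bound once, we get
\begin{equation}\label{eq:speed}
\text{(a)}\quad|\dot x_i|\le\frac{C(1+|x_i|)}{\sqrt t},\qquad\qquad\text{(b)}\quad\Big|\frac d{dt}\log A(|x_i|)\Big|\le\frac Ct .
\end{equation}

\textbf{Step 2: the flow near $t=0$.} Let $x^0\in(\C^\times)^d$ and $I=\{k\mid f_k(x^0)=0\}$. Complete $(f_k)_{k\in I}$ to a system of affine coordinates, and then replace $f_k$ by $y_k$ for $k\in I$. The function $f_k=y_k\sqrt{|s_k|+t^2+|y_k|^2}$ is homogeneous of degree $2$ in $(y_k,t,\sqrt{|s_k|})$ and smooth away from the origin, so its first derivatives are Lipschitz.

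Regard $\eta_t$ as a $1$-form $\eta$ on $(\C^\times)^d\times[0,1]$. Its terms with $k\in I$ are smooth in the new coordinates, and the other terms are smooth in the old ones. So in the new coordinates $d\eta$ has Lipschitz coefficients, which vary continuously with $s$. At $(x^0,0)$ its restriction to $t=0$ is the K\"ahler form of $\sum_{k\in I}|dy_k|^2+\sum_{k\notin I}\kappa_k|df_k|^2$. This is positive definite because the $u_k$ span. Hence the vector field $\partial_t+V_t$, which spans the kernel of $d\eta$, extends to a Lipschitz field near $(x^0,0)$. Its trajectories are unique and depend continuously on $s$ and on the initial point.

\textbf{Step 3: completeness.} By (b), a trajectory stays in a compact subset of $(\C^\times)^d$ on each interval $[t_0,1]$ with $t_0>0$. With Step 2, the forward flow exists. By (a), a backward trajectory is bounded and converges in $\C^d$ as $t\to0$. We must show that the limit is not on $D^-$.

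By \eqref{eq:etadot}, $V_t=-\nabla\psi+V_t'$, where the gradient is taken for $g_t$ and $V'_t$ comes from the first two sums. By Step 1 and the lower bound on $\kappa_i$, the $g_t$-norm of $V'_t$ is bounded on bounded sets. Thus
\[
\frac{d\psi}{dt}=-|\nabla\psi|^2+\langle\nabla\psi,V_t'\rangle\le\tfrac14|V_t'|^2
\]
is bounded above along the trajectory. So $\psi$ stays bounded below as $t$ decreases to $0$, and the limit lies in $(\C^\times)^d$. By Step 2, the backward flow is a continuous inverse of the forward flow. Wherever $V_t$ is smooth, $\frac d{dt}(\phi_s^t)^*\omega_t=0$ by Cartan's formula.

Statement (i) follows from (a). For (ii), fix $t_0>0$. By (b), $x_i(t_0)\to0$ as $x_i(1)\to0$. By (a), $\log(1+|x_i|)$ changes by at most $C\sqrt{t_0}$ on $[0,t_0]$. Now let $t_0\to0$.
\end{proof}

\subsection{The fibration and its discriminant locus}
Define
\[
F:\M\setminus D^-\to B=\R^d\times\R_{>0}^d,\qquad F=\big(s,|\phi_s^1(x)_1|,\dots,|\phi_s^1(x)_d|\big).
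\]
This map is continuous and proper, and it is smooth where all $s_k\neq0$. The fiber $L_b$ over $b=(s,r)$ is the preimage, at level $s$, of the torus $\bar L_b=(\phi^1_s)^{-1}\{|x_i|=r_i\text{ for all }i\}$.

The discriminant locus consists of those $b$ for which $\bar L_b$ meets some $H_k$ with $s_k=0$. Let $B^0$ be its complement. For $b\in B^0$, the torus $\bar L_b$ is smooth and Lagrangian for the reduced form. The solutions of \eqref{eq:moment} at level $s$ over $\bar L_b$ form a torus $\tilde L_b\cong\bar L_b\times T^n$, so $L_b=\tilde L_b/K$ is a Lagrangian torus. We omit the subscript $b$ when it is clear.

\section{The SYZ mirror}\label{sec:syz}

\subsection{Generating functions}\label{sec:gen}
We recall the construction of \cite{CLL}, in the form used in \cite[\S4]{LZ}.

Let $\bar X\subset(\bP^1)^d$ be the set of points with at most one infinite coordinate. Each $f_k$ is a holomorphic map $\bar X\to\bP^1$, with a simple pole along $x_j=\infty$ exactly when $k\in\bj$. Extend $N$ to $\bar N\to\bar X$ by using $w_k/x_j$ and $f_k/x_j$ in place of $w_k$ and $f_k$ near $x_j=\infty$, for $k\in\bj$. Since $f_k/x_j\ne0$ there, $\overline\M=\bar N/K_\C$ is a manifold that still has the local form \eqref{eq:local}. Put $D_j^+=\{x_j=\infty\}$ and $D=\sum_j(D_j^-+D_j^+)$, both in $\overline\M$ and in $\bar X$. The part of $(\bP^1)^d$ that we omit lies in the crossings of $D$, so no disc meeting $D$ once can reach it.

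A disc in $(\overline\M,L)$ lifts topologically to $(\bar N,\tilde L)$, so its class $\beta$ has a boundary $\partial\beta\in H_1(\tilde L)$. For a flat $\mathrm U(1)$-connection $\nabla$ on $L$ and $\gamma\in H_1(\tilde L)$, put
\[
\wt(\gamma)=\exp\Big(-\oint_\gamma\Theta\Big)\Hol_\nabla(\gamma).
\]
For a disc in $\M$, Stokes' theorem shows that $\wt(\partial\beta)$ is the usual weight $e^{-\int_\beta\omega}\Hol_\nabla(\partial\beta)$. A disc through $D_j^+$ has infinite area, and $\wt$ renormalizes it. Adding a constant to these renormalized areas only rescales the function $\bv_j$ below, and such constants are discarded in \cite{LZ} as well.

The \emph{wall} is the set of $b\in B^0$ such that $L_b$ bounds a nonconstant holomorphic disc of Maslov index $0$. For $b$ off the wall and $\beta$ of Maslov index $2$, let $n_\beta$ be the open Gromov--Witten invariant \cite{FOOO}. The moduli spaces of stable discs with one boundary marked point will turn out to be compact and to contain no nodal discs. So $n_\beta$ is the degree of the evaluation map to $L$, after a small perturbation of the complex structure that makes the discs regular.

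Let $\alpha_k\in H_1(\tilde L)$ be the orbit of the $k$-th circle of $T^n$, and put $Z_k=\wt(\alpha_k)$. We have $\oint_{\alpha_k}\Theta=\pi s_k$, and the class $\alpha_k-\sum_iu_{ki}\alpha_i$ vanishes in $L$. Hence
\[
Z_k=q_k\prod_{i=1}^dZ_i^{u_{ki}}.
\]

\begin{definition}
The generating function $\bu_j$ is $\sum_\beta n_\beta\wt(\partial\beta)$, summed over the classes of Maslov index $2$ with $\beta\cdot D_j^-=1$. The function $\bv_j$ is the same sum for $D_j^+$. They are functions of the pairs $(L_b,\nabla)$ with $b$ off the wall. The \emph{SYZ mirror} is the spectrum of the algebra generated by the $\bu_j$, the $\bv_j$ and the uncorrected coordinates $Z_1^{\pm1},\dots,Z_d^{\pm1}$.
\end{definition}

\subsection{Discs in the reduced space}
For $b\in B^0$, the tori $\bar L^t=\phi_s^t(\bar L)$ form a smooth isotopy in $(\C^\times)^d$ from $\bar L$ to a product torus. In particular the inclusion $\bar L\subset(\C^\times)^d$ is a homotopy equivalence. We give $\bar L$ the spin structure carried over from the standard one on the product torus.

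\begin{lemma}\label{lem:base}
Let $b\in B^0$. Every holomorphic disc in $((\C^\times)^d,\bar L)$ is constant. For each $j$ and each sign, the holomorphic discs in $(\bar X,\bar L)$ that meet $D$ just once, in $D_j^\pm$, form a compact moduli space, and their count is $1$.
\end{lemma}

\begin{proof}
Let $X_j\cong\bP^1\times\C^{d-1}$ be the part of $\bar X$ where only $x_j$ may be infinite. The form $\omega_t$ is a combination of pullbacks of area forms by the maps $f_k,x_i:X_j\to\bP^1$. Change each area form near its singular points, away from the image of $\bar L^t$, so that it becomes smooth and positive on $\bP^1$. This gives a smooth family of K\"ahler forms on $X_j$ for which $\bar L^t$ is Lagrangian.

A holomorphic disc on $\bar L^t$ that misses $D$ is null-homotopic, so it has area zero and is constant. By positivity of intersections, every other disc has intersection number at least $1$ with $D$. A nonconstant sphere has intersection number at least $2$. So the discs in the statement cannot bubble, for any $t$. They stay in a compact set, by the maximum principle for the coordinates $x_i$ with $i\neq j$. By Gromov compactness their moduli space is compact, also as $t$ varies.

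Such a disc is injective near its intersection with $D$. So regularity is achieved by a small perturbation of the complex structure supported in a compact subset of $(\C^\times)^d$, and the previous paragraph remains valid after the perturbation. By the usual cobordism argument, the count is independent of $t$.

For $t=1$ the torus is a product. Then $x_i$ is constant on the disc for $i\ne j$, and $x_j$ or $1/x_j$ is a multiple of a Blaschke factor. There is one such disc through each point of the torus, and it is regular and positively oriented \cite{CO}.
\end{proof}

If $\bar L$ misses the hyperplanes, none of its discs lies in a hyperplane. In that case we can and do take the perturbation for $\bar L$ to be supported away from the $H_k$.

\subsection{Maslov indices and walls}
\begin{lemma}\label{lem:wall}
For $b\in B^0$, the Maslov index of a disc class $\beta$ in $(\overline\M,L_b)$ is $2\beta\cdot D$. The wall is the set of $b\in B^0$ such that $\bar L_b$ meets some $H_k$.
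\end{lemma}

\begin{proof}
Let $\Omega=\bigwedge_id\log x_i\wedge d\log\zeta_i$. In the model \eqref{eq:local} we have $d\log z_k\wedge df_k=dz_k\wedge dw_k$, so $\Omega$ has no zeros and has simple poles exactly along $D$. Up to a constant, its phase on $L$ is the phase of $\bigwedge_id\log x_i$ on $\bar L$. The isotopy $\bar L^t$ deforms this phase to a constant, so it has a real lift. This is the condition under which the Maslov index is $2\beta\cdot D$ \cite[Lemma 3.1]{Au07}.

A holomorphic disc of index $0$ therefore misses $D$. By Lemma \ref{lem:base}, it lies over a single point $x\in\bar L$. If $x$ is on no hyperplane, the $\zeta_i$ are nonvanishing holomorphic functions with constant modulus on the boundary, so the disc is constant. If $x\in H_k$, the $z_k$-axis or the $w_k$-axis in \eqref{eq:local} contains a nonconstant disc bounded by $L$.
\end{proof}

\subsection{Lifting discs}
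Let $b$ be off the wall. Then $x_i$ and $z_k$ do not vanish on $\tilde L$, and their winding numbers identify $H_1(\tilde L)$ with $\Z^d\oplus\Z^n$. The standard basis is $\gamma_1,\dots,\gamma_d,\alpha_1,\dots,\alpha_n$, where $\gamma_j$ is the class along which $x_j$ winds once and the other functions do not wind. Let $m_{kj}$ be the winding number of $f_k$ along $\gamma_j$. We give $L$ the spin structure determined by that of $\bar L$ and the invariant framing of the $T^d$-orbits.

\begin{prop}\label{prop:gen}
We have $0\le m_{kj}\le|u_{kj}|$, and
\begin{equation}\label{eq:gen}
\bu_j=\wt(\gamma_j)\prod_k(1+Z_k)^{m_{kj}},\qquad \bv_j=\wt(\gamma_j)^{-1}\prod_k(1+Z_k)^{|u_{kj}|-m_{kj}}.
\end{equation}
\end{prop}

\begin{proof}
The fibers of $\overline\M\to\bar X$ are affine, so a nonconstant sphere has intersection number at least $2$ with $D$. By Lemma \ref{lem:wall}, a stable disc of Maslov index $2$ is therefore a smooth disc meeting $D$ once. It projects to one of the discs $g$ of Lemma \ref{lem:base}. We lift the perturbation of the complex structure to $\overline\M$ by means of the trivialization $(x,\zeta)$.

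If $g$ meets $D_j^-$, then $f_k\circ g$ has $m_{kj}$ zeros, by the argument principle. If $g$ meets $D_j^+$, then $f_k\circ g$ has winding number $-m_{kj}$ and $|u_{kj}|$ poles, so it has $|u_{kj}|-m_{kj}$ zeros. Discs of both kinds exist, because their counts are $1$. This proves the inequality. It also shows that $f_k\circ g$ has at most one zero, counted with multiplicity.

Let $P$ be the set of $k$ for which there is a zero, and let $J\subset P$. Choose holomorphic functions $z_k$ on the disc with boundary values
\[
|z_k|^2=\tfrac12\Big(s_k+\sqrt{s_k^2+4|f_k\circ g|^2}\Big),
\]
such that $z_k$ has a simple zero at the zero of $f_k\circ g$ when $k\in J$, and has no other zeros. Such a function is the exponential of a holomorphic function with prescribed real part on the boundary, times a Blaschke factor if $k\in J$. With $w_k=(f_k\circ g)/z_k$, we get a holomorphic lift of $g$ with boundary on $L$. Its boundary class is $\gamma_j+\sum_{k\in J}\alpha_k$ for $D_j^-$, and $-\gamma_j+\sum_{k\in J}\alpha_k$ for $D_j^+$.

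Conversely, along any lift exactly one of $z_k$ and $w_k$ vanishes at the zero of $f_k\circ g$, and it vanishes simply. This defines a subset $J$. For two lifts with the same $J$, the ratio of their functions $\zeta_i$ has no zeros or poles and has modulus $1$ on the boundary, so it is constant. Thus the lifts of type $J$ form one free $T^d$-orbit. Their moduli space, with a marked point, is the pullback of $L\to\bar L$ under the evaluation map of the discs $g$. In particular it is compact.

Along a lift, $z_k$ and $w_k$ never vanish together. By \eqref{eq:local}, $\overline\M\to\bar X$ is a submersion there, and the torus action trivializes the kernel of its differential. So the linearized boundary value problem is an extension of that of $g$ by the trivial problem $(\C^d,\R^d)$. The lift is therefore regular when $g$ is. Our spin structure is compatible with this extension, so the evaluation maps upstairs and downstairs have the same degree, which is $1$. Summing the weights over $J\subset P$ gives \eqref{eq:gen}.
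\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By \eqref{eq:gen}, $\bu_j\bv_j=\prod_{k\in\bj}(1+Z_k)$ for every fiber off the wall. It remains to exclude other relations. Put $\cO=\C[Z_1^{\pm1},\dots,Z_d^{\pm1}]$. The relations just found reduce any polynomial to an $\cO$-linear combination of monomials $\bu^e\bv^{e'}$ with $e_je'_j=0$ for all $j$.

Fix one fiber off the wall. One exists, since by Proposition \ref{prop:flow}(ii) the torus $\bar L_b$ is close to the origin when $r$ is small. On this fiber, $\bu^e\bv^{e'}$ is a nonzero element of $\cO$ times $\prod_j\wt(\gamma_j)^{e_j-e'_j}$, and the exponents $e-e'$ are distinct. The classes $\gamma_1,\dots,\gamma_d,\alpha_1,\dots,\alpha_d$ give a basis of $H_1(L)$. So as $\nabla$ varies, the point $(\wt(\gamma_j),Z_j)_{j\le d}$ fills a product of circles, which is Zariski dense in $(\C^\times)^{2d}$. The monomials are therefore independent over $\cO$.
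\end{proof}

The proof also shows that the coordinate ring $\cR$ of $\M^\vee$ is a domain.

\subsection{Chambers}\label{sec:chambers}
As in \cite[\S4.3]{LZ}, we record the walls and chambers by the tropicalizations of the $f_k$,
\[
\varphi_k(\tau)=\max\big(\{a_k\}\cup\{\tau_j\mid u_{kj}\neq0\}\big),\qquad\tau\in\R^d,
\]
where $a_k$ is $\log|c_k|$, or its rescaled limit. Let $S_k(\tau)\subset\{0,1,\dots,d\}$ be the set of terms that attain the maximum, with $0$ standing for $a_k$. The $k$-th tropical hyperplane is the set where $|S_k|\ge2$. The \emph{strata} are the sets on which all $S_k$ are constant, and the \emph{chambers} are the open strata.

These agree with the chambers of $F$ in the tropical limit. To see this, fix $s$ and $c_1,\dots,c_d$, so that $a_1=\dots=a_d=0$. Let $|c_k|=e^{\Lambda a_k}$ with $a_k>0$ for $k>d$. Let $r_i=e^{\Lambda\tau_i}$ with $\tau$ in a chamber, and let $\Lambda\to\infty$. By Proposition \ref{prop:flow}, on $\bar L_b$ the modulus $|x_i|$ is within a bounded factor of $r_i$ if $\tau_i>0$, and tends to $0$ if $\tau_i<0$. So the term of $f_k$ labeled by $S_k(\tau)$ dominates the others. Hence $b$ is off the wall, and $m_{kj}=1$ exactly when $S_k(\tau)=\{j\}$.

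The combinatorics of the strata depends only on the order of the $a_k$. We may therefore replace their distinct values by $\nu,2\nu,\dots$, where $\nu=2d+2$. Then every stratum contains a point of $2\Z^d$ in the interior of the box $Q=[0,(n+1)\nu]^d$.

\subsection{The resolution}
Write $p_k=1+Z_k$, and consider the rational functions
\[
\vartheta_\tau=\bu^{-\tau}\prod_kp_k^{\varphi_k(\tau)},\qquad\tau\in Q\cap\Z^d .
\]
Let $\widehat\M^\vee\to\M^\vee$ be the blow-up of the fractional ideal that they generate. Equivalently, $\widehat\M^\vee$ is the closure of the graph of the rational map $[\vartheta_\tau]_\tau$ to projective space. Its open subset where the $\tau$-th coordinate is nonzero has coordinate ring $\cR_\tau=\cR[\vartheta_{\tau'}/\vartheta_\tau\mid\tau'\in Q\cap\Z^d]$.

\begin{lemma}\label{lem:chart}
Let $\tau\in2\Z^d$ be interior to $Q$. For $m\in\Z^d$ put $m_0=0$ and $\delta_k(m)=\max_{j\in S_k(\tau)}m_j$. Then
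\[
\cR_\tau=\bigoplus_{m\in\Z^d}\cO\,\xi_m,\qquad\xi_m=\bu^{-m}\prod_kp_k^{\delta_k(m)}.
\]
In particular $\cR_\tau$ depends only on the stratum of $\tau$.
\end{lemma}

\begin{proof}
The right side is a ring, because each $\delta_k$ is subadditive. It contains $\bu_j$ and $\bv_j$, which are $\cO$-multiples of $\xi_{-u_j}$ and $\xi_{u_j}$. It contains each $\vartheta_{\tau+m}/\vartheta_\tau$, because $\varphi_k(\tau+m)-\varphi_k(\tau)\ge\delta_k(m)$.

If $m\in\{0,\pm1\}^d$, this inequality is an equality, since the terms of $\varphi_k(\tau)$ are even integers. So $\xi_m\in\cR_\tau$ for these $m$. A general $m$ is the sum over $l\ge1$ of the vectors $\mathbf 1_{\{m_j\ge l\}}$ and $-\mathbf 1_{\{m_j\le-l\}}$. An index that maximizes $m$ on $S_k(\tau)$ maximizes each of these vectors, so $\delta_k$ is additive on this sum. Hence $\xi_m$ is a product of elements already known to lie in $\cR_\tau$.
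\end{proof}

Call $\tau$ \emph{transversal} if the bipartite graph that joins each $k$ to the elements of $S_k(\tau)$ is a forest. The tropical arrangement is \emph{simple} if any $l$ of its hyperplanes that meet do so in codimension $l$. In that case every $\tau$ is transversal. Indeed, take a cycle through $l$ indices $k$ and $l$ terms. Those $l$ hyperplanes contain all nearby points at which these terms stay equal and increase relative to the others, and such points form a set of codimension $l-1$.

\begin{prop}\label{prop:smooth}
Let $\tau$ be as in Lemma \ref{lem:chart} and transversal. Put $S_k=S_k(\tau)$ and $\mathcal K=\{k\mid|S_k|\ge2\}$. Then $\Spec\cR_\tau$ is the product of an algebraic torus with
\begin{equation}\label{eq:chart}
\Big\{\big((X_{kj})_{k\in\mathcal K,\,j\in S_k},Z\big)\;\Big|\;X_{kj}\in\C,\ Z\in(\C^\times)^d,\ \prod_{j\in S_k}X_{kj}=1+Z_k\text{ for }k\in\mathcal K\Big\},
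\end{equation}
and it is smooth.
\end{prop}

\begin{proof}
Choose $j_k\in S_k$ for each $k$. The differences $m_j-m_{j_k}$, for $j\in S_k\setminus\{j_k\}$, correspond to the edges of a forest on $\{0,\dots,d\}$. So they are part of a system of integer coordinates on $\Z^d$. Each $\delta_k$ is the linear function $m_{j_k}$ plus the maximum of $0$ and the $k$-th group of these coordinates. Absorb the linear parts into $\bu^{-m}$. Lemma \ref{lem:chart} then expresses $\cR_\tau$ as the tensor product over $\cO$ of a Laurent polynomial ring and, for $k\in\mathcal K$, the rings
\[
\bigoplus_{e\in\Z^{l}}\cO\,X^{-e}p_k^{\max(0,e_1,\dots,e_l)}=\cO[X_0,\dots,X_l]/(X_0\cdots X_l-p_k),\qquad l=|S_k|-1 .
\]
This gives \eqref{eq:chart}.

For smoothness it suffices that the vectors $u_k$, $k\in\mathcal K$, be independent, for then $Z\mapsto(Z_k)_{k\in\mathcal K}$ is a submersion. Suppose that there is a linear relation with nonempty support $J\subset\mathcal K$. Let $J'\subset J$ be the subset where $\varphi_k(\tau)$ is largest. If $k\in J'$ and $0\neq j\in S_k$, then some other $k'\in J$ has $u_{k'j}\ne0$. Thus $\varphi_{k'}(\tau)\ge\tau_j=\varphi_k(\tau)$, which forces $k'\in J'$ and $j\in S_{k'}$. So the edges at $J'$ form a nonempty forest whose only possible leaf is the term $0$. This is absurd.
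\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2) and (3)]
Lemma \ref{lem:chart} gives an affine chart of $\widehat\M^\vee$ for each stratum. In a chamber each $S_k$ is a single term, and the chart is the torus with coordinates $Z_i$ and $\bu_j/\prod_{k:S_k=\{j\}}(1+Z_k)$. By \eqref{eq:gen} and Section \ref{sec:chambers}, these are the semi-flat coordinates $Z_i$ and $\wt(\gamma_j)$ of the chamber. Since $\bu_j$ is a global function, the transition maps between these tori are the wall-crossing transformations.

If the tropical arrangement is simple, Proposition \ref{prop:smooth} applies to every stratum. The union of the charts is then a smooth variety with a birational morphism to $\M^\vee$. Its charts are those denoted $U_{\boldsymbol h}$ and $U_\Theta$ in \cite[\S4.8]{LZ}. This proves (2).

Every complex variety has a resolution by a canonical sequence of blow-ups that is an isomorphism over the smooth locus \cite[Theorem 3.36]{Ko}. Applying this to $\widehat\M^\vee$ proves (3).
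\end{proof}

\begin{remark}\label{rmk:limits}
The union of the charts need not be proper over $\M^\vee$. Take the vectors $(1,0)$, $(0,1)$, $(-1,-1)$ of $T^*\bP^2$. The function $\bv_1\bv_2/(1+Z_3)$ is an $\cO$-multiple of $\xi_{(1,1)}$ in every chart. So the image of the charts omits the points with $Z_3=-1$ and $\bv_1\bv_2\neq0$.

Also, if two vectors $u_k$ are both nonzero in the same two positions $i$ and $j$, their tropical hyperplanes share an open part of $\{\tau_i=\tau_j\}$, whatever the $a_k$ are. The arrangement is then never simple. Part (3) covers both situations.
\end{remark}

\subsection{Multiplicative hypertoric varieties}
On the subset of $T^*\C^n$ where all $1+z_kw_k\ne0$, the multiplicative moment map of $K_\C$ is
\[
\boldsymbol\mu(z,w)=\Big((1+z_kw_k)\prod_{i=1}^d(1+z_iw_i)^{-u_{ki}}\Big)_{k>d}.
\]
We take $q=\big((-1)^{1+\sum_iu_{ki}}q_k\big)_{k>d}$.

\begin{proof}[Proof of Theorem \ref{thm:mult}]
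The substitution $Z_k=-1-z_kw_k$ identifies $\boldsymbol\mu^{-1}(q)$ with the variety $\{z_kw_k=-p_k(Z)\text{ for all }k\}$ over $(\C^\times)^d$. It is irreducible, by the same monomial basis argument as for $\cR$.

Let $U\subset(\C^\times)^d$ be the set where the invariant function $\prod_kp_k$ is nonzero. The part of $\boldsymbol\mu^{-1}(q)$ over $U$ is $U\times(\C^\times)^n$, on which $K_\C$ acts by translation. These points are stable for every $\chi$, so the quotient contains $U\times(\C^\times)^d$ as a dense open subset. The part of $\M^\vee$ over $U$ is also $U\times(\C^\times)^d$, with coordinates $(Z,\bu)$.
\end{proof}

\begin{thebibliography}{FOOO}

\bibitem[AAK]{AAK} M. Abouzaid, D. Auroux and L. Katzarkov, \emph{Lagrangian fibrations on blowups of toric varieties and mirror symmetry for hypersurfaces}, Publ. Math. IH\'ES \textbf{123} (2016), 199--282.

\bibitem[Au07]{Au07} D. Auroux, \emph{Mirror symmetry and T-duality in the complement of an anticanonical divisor}, J. G\"okova Geom. Topol. \textbf{1} (2007), 51--91.

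\bibitem[Au15]{Au15} D. Auroux, \emph{Infinitely many monotone Lagrangian tori in $\R^6$}, Invent. Math. \textbf{201} (2015), 909--924.

\bibitem[Auv]{Auv} H. Auvray, \emph{The space of Poincar\'e type K\"ahler metrics on the complement of a divisor}, arXiv:1109.3159.

\bibitem[BD]{BD} R. Bielawski and A. Dancer, \emph{The geometry and topology of toric hyperk\"ahler manifolds}, Comm. Anal. Geom. \textbf{8} (2000), 727--760.

\bibitem[CBM]{CBM} R. Casta\~no-Bernard and D. Matessi, \emph{Lagrangian 3-torus fibrations}, J. Differential Geom. \textbf{81} (2009), 483--573.

\bibitem[CLL]{CLL} K. Chan, S.-C. Lau and N. C. Leung, \emph{SYZ mirror symmetry for toric Calabi--Yau manifolds}, J. Differential Geom. \textbf{90} (2012), 177--250.

\bibitem[CO]{CO} C.-H. Cho and Y.-G. Oh, \emph{Floer cohomology and disc instantons of Lagrangian torus fibers in Fano toric manifolds}, Asian J. Math. \textbf{10} (2006), 773--814.

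\bibitem[FOOO]{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP Stud. Adv. Math. 46, 2009.

\bibitem[GMW]{GMW} B. Gammage, M. McBreen and B. Webster, \emph{Homological mirror symmetry for hypertoric varieties, II}, Geom. Topol. \textbf{29} (2025), 3921--3993.

\bibitem[Go]{Go} E. Goldstein, \emph{Calibrated fibrations on noncompact manifolds via group actions}, Duke Math. J. \textbf{110} (2001), 309--343.

\bibitem[Gr]{Gr} M. Gross, \emph{Examples of special Lagrangian fibrations}, in Symplectic geometry and mirror symmetry (Seoul, 2000), World Scientific, 2001, 81--109.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Stud. 166, Princeton University Press, 2007.

\bibitem[LZ]{LZ} S.-C. Lau and X. Zheng, \emph{SYZ mirror symmetry for hypertoric varieties}, arXiv:1804.05506.

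\bibitem[MW]{MW} M. McBreen and B. Webster, \emph{Homological mirror symmetry for hypertoric varieties, I: Conic equivariant sheaves}, Geom. Topol. \textbf{28} (2024), 1005--1063.

\bibitem[Pi]{Pi} A. Pieloch, \emph{Sections and unirulings of families over $\bP^1$}, arXiv:2110.09494.

\bibitem[SYZ]{SYZ} A. Strominger, S.-T. Yau and E. Zaslow, \emph{Mirror symmetry is T-duality}, Nuclear Phys. B \textbf{479} (1996), 243--259.

\bibitem[Yu]{Yu} H. Yuan, \emph{An exact K\"ahler form on $(\C^*)^2$ without a global SYZ fibration}, arXiv:2611.10532.

\end{thebibliography}

\end{document}
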